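\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Aass}{}
\newtheorem{Bass}{}
\renewcommand{\theAass}{A.\arabic{Aass}}
\renewcommand{\theBass}{B.\arabic{Bass}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\title{\bf Iterated Green's matching: efficient parameter estimation in Lipschitz dynamic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green's matching estimates the parameters of a general-order differential equation at the root-$n$ rate when the driving function has two continuous derivatives and the trajectories are undersmoothed. Its variance need not be optimal.
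This article shows that an iterated version, fitted on short windows and started from any bounded curve, is root-$n$ consistent for locally Lipschitz systems. It uses no bandwidth, and its identifiability condition is also necessary.
One further weighted least squares fit attains the Cram\'er--Rao bound wherever the trajectory is differentiable in the parameters and initial conditions, which is the case almost everywhere.
When the parameters enter the equation linearly, every fit is a linear least squares problem.
\end{abstract}

\section{Introduction}

Mechanical, biological and epidemic processes are often modeled by differential equations of the form
\begin{equation}\label{dyn}
D^KX(t)=f(JX(t),t;\beta),\qquad t\in[0,1],
\end{equation}
where $X(t)\in\R^p$ is the trajectory, $D=\mathrm d/\mathrm dt$, and $JX=(X,DX,\ldots,D^{K-1}X)$ collects the derivatives of order below $K$. The driving function $f$ is known up to a parameter $\beta\in\Omega\subset\R^m$. The task is to estimate $\beta$ from noisy measurements of $X$, with the initial conditions unknown.

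Methods for this task fall into two groups. The first fits a solution of \eqref{dyn}, or a close approximation of one, to the data. It includes nonlinear least squares and generalized profiling \citep{ramsay}. These estimators can be efficient \citep{qi}, but they are defined as global minimizers of nonconvex criteria. The second group inserts a nonparametric smoother into the equation. Such two-step estimators are cheap, and they are root-$n$ consistent when the smoother is suitably tuned \citep{brunel,gk,dk}. For higher-order equations, see \citet{bg} and \citet{kuang}.

Our starting point is the Green's matching of \citet{tan}. It treats equations that are linear in the derivatives, and inverts the differential operator by its Green's function. Their Theorem~2 gives asymptotic normality for every order $K$, with a sandwich covariance. It assumes continuous second derivatives of $f$, a continuous positive design density, and a bandwidth $n^{-1/2}\ll h\ll n^{-1/4}$.

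Some of these restrictions have been lifted separately. \citet{dg} recover the efficiency of nonlinear least squares by Le Cam's one-step method. They assume that a root-$n$ consistent pilot is available, that the errors are homoscedastic, and that the solution has three continuous derivatives in the parameters. \citet{am} avoid undersmoothing, also for partial differential equations, through an orthogonal score; they assume a smooth equation, a known design distribution and sub-Gaussian errors. None of these results covers equations that are only Lipschitz, the usual condition for \eqref{dyn} to be well posed. Such equations arise from saturation, one-sided springs and rectified interactions.

In this article, we study \textbf{iterated Green's matching}. The time interval is cut into windows with free initial conditions, and each fitted curve is fed back into the driving function. Picard iteration has been used to fit differential equations before \citep{kunze}. The closest algorithm is that of \citet{tp}, who alternate gradient steps and Picard steps on subintervals and prove convergence to a local solution under smoothness and convexity conditions. Free initial conditions on subintervals come from multiple shooting \citep{bock}. Refining a smoother with the fitted equation appears in \citet{poyton}, and \citet{tan} suggest it for sparse data. Our contribution is to prove that the iteration converges \emph{globally}, and to establish its statistical optimality.

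The results improve Theorem~2 of \citet{tan} in three respects. First, we obtain the root-$n$ rate for locally Lipschitz $f$, which may be nonlinear in the derivatives. No bandwidth or consistent starting value is needed, and the observation times need not become dense. Second, a final linear fit has the smallest possible asymptotic covariance, even under heteroscedasticity of unknown form. Third, the Lipschitz, identifiability and design conditions cannot be dropped. We also show that these gains require a change of estimator: the original one can be arbitrarily inefficient, and for a $C^1$ system it can miss the root-$n$ rate over its whole range of consistent bandwidths.

Section~\ref{method} describes the estimators, Section~\ref{theory} states their properties, and Section~\ref{dis} discusses their scope. All proofs are in the Supplementary Materials at the end of the article.

\section{Iterated Green's matching}\label{method}

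We observe
\[
Y_j=X(t_j)+\varepsilon_j\in\R^p,\qquad j=1,\ldots,n,
\]
where $X$ solves \eqref{dyn} with $\beta=\beta_0$. This means that $Z:=JX$ is absolutely continuous and that \eqref{dyn} holds for almost every $t$. The model of \citet{tan} is a special case, since the lower-order terms of their operators can be moved into $f$, and any unknown coefficients into $\beta$.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_\infty$ for its essential supremum over $[0,1]$. We also use
\[
\|g\|_*=\sup_{0\le t\le1}\Big\|\int_0^tg(s)\dd s\Big\|.
\]

\subsection{Equation matching on windows}

For an integer $B\ge1$, partition $[0,1]$ into $B$ equal \emph{windows} $I_b$ with left endpoints $a_b$, and partition each window into $B$ equal \emph{cells}. Let $n_B$ be the smallest number of observations in any of the $B^2$ cells. For a cell $c$, let $\bar Y_c$ and $\nu_cg$ be the averages of $Y_j$ and $g(t_j)$ over $t_j\in c$.

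The Green's function of $D^K$ is $G_K(t,s)=(t-s)^{K-1}/(K-1)!$ for $s\le t$. Given a bounded curve $z:[0,1]\to\R^{pK}$ and coefficients $\alpha_{bk}\in\R^p$, define
\begin{equation}\label{fit}
x_{z,\alpha,\beta}(t)=\sum_{k=0}^{K-1}\alpha_{bk}\frac{(t-a_b)^k}{k!}+\int_{a_b}^tG_K(t,s)f(z(s),s;\beta)\dd s,\qquad t\in I_b.
\end{equation}
Derivatives of such curves are always taken within windows. Start from a bounded curve $z^{(0)}$, for example $z^{(0)}=0$. For $r\ge1$, choose a measurable minimizer
\begin{equation}\label{iter}
(\alpha^{(r)},\beta^{(r)})\in\mathop{\rm argmin}_{\alpha,\ \beta\in\Omega}\ \sum_c\big\|\bar Y_c-\nu_cx_{z^{(r-1)},\alpha,\beta}\big\|^2,
\end{equation}
and put $x^{(r)}=x_{z^{(r-1)},\alpha^{(r)},\beta^{(r)}}$ and $z^{(r)}=Jx^{(r)}$. The derivatives in $z^{(r)}$ are explicit integrals against $G_{K-k}$, so no numerical differentiation of the data is involved.

\subsection{Selection of the number of windows}

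The iteration works once $B$ exceeds a constant that does not depend on $n$. This constant is unknown, so we select $B$ by a comparison rule in the style of \citet{gl}. Define
\[
\dist\{(x,\beta),(x',\beta')\}=\|Jx-Jx'\|_\infty+\|D^Kx-D^Kx'\|_\infty+\|\beta-\beta'\|.
\]
Let $\mathcal B=\{B\le\log n:\ n_B\ge\sqrt n\}$. For $B\in\mathcal B$, let $T_B=(x^{(r)},\beta^{(r)})$ with $r=\lceil\log_2n\rceil$, and set
\begin{equation}\label{lepski}
\tau_B=\frac{B^{2K+2}\sqrt n}{n_B},\qquad
\Gamma(B)=\tau_B+\max_{B'\in\mathcal B,\ B'\ge B}\{\dist(T_B,T_{B'})-\tau_{B'}\}_+ .
\end{equation}
Let $\hat B$ minimize $\Gamma$ over $\mathcal B$. The iterated Green's matching estimator is $(\tilde x,\tilde\beta)=T_{\hat B}$.

\subsection{Efficient matching by the linearized Green's function}\label{eff}

The last fit uses the Green's function of the linearized equation in place of $G_K$. It is a step of quasilinearization \citep{bk}, used in the manner of Le Cam's one-step estimator, with difference quotients in place of derivatives.

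Let $d=pK+m$. For $\zeta=(z,\beta)\in\R^d$ with $z=(z_0,\ldots,z_{K-1})$, put
\[
F(\zeta,t)=(z_1,\ldots,z_{K-1},f(z,t;\beta),0),\qquad \Pi\zeta=z_0.
\]
Then \eqref{dyn} reads $D\zeta=F(\zeta,t)$, with initial value $\theta=(JX(0),\beta)$. Denote its solution by $\zeta_\theta$, put $X_\theta=\Pi\zeta_\theta$, and let $\theta_0$ be the true value.

Let $\tilde\zeta=(J\tilde x,\tilde\beta)$, and let $\hat A(t)$ be the matrix with columns
\[
n^{1/4}\big\{F(\tilde\zeta(t)+n^{-1/4}\mathbf e_l,t)-F(\tilde\zeta(t),t)\big\},\qquad l=1,\ldots,d,
\]
where $\mathbf e_l$ are the coordinate vectors. Let $D\hat\Phi=\hat A\hat\Phi$ and $\hat\Phi(0)=\Id$. The Green's function of $D-\hat A$ is $\hat\Phi(t)\hat\Phi(s)^{-1}$ for $s\le t$, and it gives the curves
\[
\hat\zeta_\theta(t)=\hat\Phi(t)\theta+\int_0^t\hat\Phi(t)\hat\Phi(s)^{-1}\big\{F(\tilde\zeta(s),s)-\hat A(s)\tilde\zeta(s)\big\}\dd s .
\]

We estimate the weights nonparametrically, as in \citet{robinson}, and split the sample, as in \citet{schick}. Fix a floor $v_0>0$. For a symmetric matrix $V$, let $V\vee v_0$ be obtained by raising all eigenvalues below $v_0$ to $v_0$. Divide the indices into two fixed halves, and divide $[0,1]$ into $\lceil\sqrt n\rceil$ equal bins. Let $\hat V_j$ be the empirical covariance matrix of those responses in the half not containing $j$ whose times share a bin with $t_j$, or zero if there are none. With $\hat W_j=(\hat V_j\vee v_0)^{-1}$, define
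\begin{equation}\label{final}
\hat\theta=\mathop{\rm argmin}_{\theta\in\R^d}\sum_{j=1}^n\{Y_j-\Pi\hat\zeta_\theta(t_j)\}^T\hat W_j\{Y_j-\Pi\hat\zeta_\theta(t_j)\},
\end{equation}
and let $\hat\beta$ consist of its last $m$ coordinates. Where $\hat A$ is undefined or the minimizer is not unique, $\hat\theta$ is arbitrary.

\subsection{Optimization scheme}

Algorithm~\ref{alg} summarizes the procedure. It solves \eqref{iter} $O(\log^2n)$ times, each time with at most $\log^2n$ cell means. Suppose that $\Omega$ is a box and that
\begin{equation}\label{sep}
f(z,t;\beta)=g_0(z,t)+g_1(z,t)\beta
\end{equation}
for known $g_0$ and $g_1$. This includes the separability condition of \citet{tan}, with known or unknown operators. Then \eqref{iter} is linear least squares with box constraints. Problem \eqref{final} is linear least squares for every $f$.

\begin{algorithm}[h]
\caption{Iterated Green's matching with an efficient final fit}\label{alg}
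\begin{algorithmic}[1]
\State \textbf{Input} $(t_j,Y_j)$ for $j\le n$, and the floor $v_0$.
\State For each $B\in\mathcal B$, apply \eqref{iter} $\lceil\log_2n\rceil$ times from $z^{(0)}=0$.
\State Minimize $\Gamma$ in \eqref{lepski} to obtain $(\tilde x,\tilde\beta)$.
\State Compute $\hat\Phi$ and $\hat W_j$, and solve \eqref{final}.
\State \textbf{Output} $\tilde\beta$ and $\hat\theta$.
\end{algorithmic}
\end{algorithm}

\section{Statistical theory}\label{theory}

The order $K\ge1$ is arbitrary. In asymptotic statements the system is fixed and $n\to\infty$.

\subsection{Statistical properties of iterated Green's matching}

We make two assumptions on the system.

\begin{Bass}\label{B1}
The set $\Omega$ is compact and $f$ is measurable. For every $R$, on $\{\|z\|\le R\}\times[0,1]\times\Omega$ the function $f$ is bounded, and is Lipschitz in $(z,\beta)$ uniformly in $t$.
\end{Bass}

\begin{Bass}\label{B2}
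For some $\kappa\in(0,1]$ and all $\beta\in\Omega$,
\[
\Delta(\beta):=\|f(Z,\cdot\,;\beta)-f(Z,\cdot\,;\beta_0)\|_*\ge\kappa\|\beta-\beta_0\|.
\]
\end{Bass}

Fix $\rho>0$ with $\|z^{(0)}-Z\|_\infty\le\rho$. The starting curve may depend on the data; in asymptotic statements this bound need only hold with probability tending to one. Let $L\ge1$ be a Lipschitz constant of $f$ in $(z,\beta)$ on the tube $\|z-Z(t)\|\le\rho$. Put
\[
\Lambda=c_K(4L/\kappa)^K,\qquad B_0=(6\Lambda L)^2,\qquad C_0=50\Lambda L^2/\kappa,
\]
where $c_K\ge1$ is the constant of Lemma~\ref{interp} and depends only on $K$. The estimators do not use any of these constants. We also make two assumptions on the observations.

\begin{Aass}\label{A1}
The pairs $(t_j,\varepsilon_j)$ are i.i.d., with $t_j\sim\mu$ and $\E(\varepsilon_j\mid t_j)=0$. The covariance $V(t)=\operatorname{Cov}(\varepsilon_j\mid t_j=t)$ satisfies $\operatorname{tr}V(t)\le\sigma^2<\infty$.
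\end{Aass}

\begin{Aass}\label{A2}
For some integer $B_*\ge B_0$, each of the $B_*^2$ cells has positive $\mu$-measure.
\end{Aass}

Assumption~\ref{A2} holds whenever $\mu$ has support $[0,1]$. It also holds for repeated measurements on a fixed, sufficiently fine grid, where no nonparametric smoother can recover the whole trajectory.

For independent observations, the hypotheses of Theorem~2 of \citet{tan} imply all four assumptions. Only \ref{B2} needs comment. Their global identifiability condition gives $\Delta(\beta)>0$ for $\beta\ne\beta_0$. Their positive definite Hessian excludes $\partial_\beta f(Z,\cdot\,;\beta_0)u\equiv0$ for $u\neq0$, so $u\mapsto\|\partial_\beta f(Z,\cdot\,;\beta_0)u\|_*$ is a norm. This gives \ref{B2} near $\beta_0$, and compactness gives it elsewhere.

\begin{theorem}[Global convergence and root-$n$ consistency]\label{thm1}
Suppose that Assumptions~\ref{B1} and \ref{B2} hold.

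(a) Let $B\ge B_0$. For any data with $n_B\ge1$, put $\xi_B^2=B^{-2}\sum_c\|\bar Y_c-\nu_cX\|^2$. If $B^K\xi_B\le\rho/2$, then for all $r\ge1$,
\[
\dist\{(x^{(r)},\beta^{(r)}),(X,\beta_0)\}\le C_0\big(2^{-r}\rho+B^K\xi_B\big).
\]

(b) Under Assumptions~\ref{A1} and \ref{A2}, $\hat B=O_P(1)$ and
\[
\|\tilde\beta-\beta_0\|+\sum_{k=0}^K\|D^k\tilde x-D^kX\|_\infty=O_P(n^{-1/2}).
\]
\end{theorem}

The bound in (a) has no smoothing bias. With finitely many noiseless observations, one in each cell, the iterates converge geometrically to the truth. The constants are polynomial in $L$ and $1/\kappa$, and have no further dependence on $p$ or $m$.

To describe the limit distribution, let $\Theta$ be the open set of those $\theta$ for which $\beta$ is interior to $\Omega$ and $X_\theta$ exists on $[0,1]$. Call $\theta_0\in\Theta$ a \emph{differentiability point} if there is a continuous $p\times d$ matrix function $S$ such that
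\[
\|X_\theta-X_{\theta_0}-S(\cdot)(\theta-\theta_0)\|_\infty=o(\|\theta-\theta_0\|).
\]
When $\mu$ has full support, this is equivalent to differentiability in $L^2(\mu)$; see Part~\ref{p2}. It thus asks only that the sensitivities appearing in the Fisher information exist. It holds throughout $\Theta$ if $f$ is $C^1$. Put $W=(V\vee v_0)^{-1}$, $\hat S=\Pi\hat\Phi$, and
\[
M=\int S^TWS\dd\mu,\qquad \hat M=\frac1n\sum_{j=1}^n\hat S(t_j)^T\hat W_j\hat S(t_j).
\]

\begin{theorem}[Asymptotic normality and efficiency]\label{thm2}
Under Assumption~\ref{B1}, Lebesgue-almost every point of $\Theta$ is a differentiability point. Let $\theta_0$ be any differentiability point, and suppose that Assumptions~\ref{A1}, \ref{A2} and \ref{B2} also hold.

(a) The matrix $M$ is positive definite, $\hat M\to_PM$, and
\[
\sqrt n(\hat\theta-\theta_0)=M^{-1}\frac1{\sqrt n}\sum_{j=1}^nS(t_j)^TW(t_j)\varepsilon_j+o_P(1).
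\]

(b) If $V(t)\succeq v_0\Id$ for all $t$, then
\[
\sqrt n(\hat\theta-\theta_0)\to_d\mathcal N(0,\mathcal I^{-1}),\qquad \mathcal I=\int S^TV^{-1}S\dd\mu .
\]

(c) If, in addition, the errors are conditionally Gaussian, then $\mathcal I$ is the Fisher information and $\hat\theta$ is a regular estimator. The limit law of every regular estimator, even one that uses $V$ and $\mu$, is a convolution of $\mathcal N(0,\mathcal I^{-1})$ with a probability measure.
\end{theorem}

Under (b), $\hat M^{-1}/n$ yields valid Wald intervals. For non-Gaussian errors, $\mathcal I^{-1}$ is the familiar bound of \citet{chamberlain} for conditional mean models.

\subsection{Necessity of the assumptions and comparison of methods}

In this subsection the errors are standard normal and independent of the design. Call an estimator $\check\beta$ \emph{locally root-$n$ consistent} if $\sqrt n(\check\beta-\beta_n)=O_P(1)$ whenever the $n$th sample is generated by a solution $(X_n,\beta_n)$ of \eqref{dyn} with $\beta_n\in\Omega$ and $\|JX_n-Z\|_\infty=O(n^{-1/2})$. Some such uniformity is needed to exclude the constant estimator $\check\beta=\beta_0$.

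\begin{theorem}[Necessity]\label{thm3}
\

(a) Suppose that \ref{B1} holds and $\mu$ has full support. A locally root-$n$ consistent estimator exists if and only if \ref{B2} holds, and in that case $\tilde\beta$ is one.

(b) Let $\phi$ be continuous, with $\phi(0)=0$ and $\phi(u)/u\to\infty$ as $u\downarrow0$. Consider $D^KX=\beta-\phi(X)$ with $\Omega=[-1,1]$, at $X=0$ and $\beta_0=0$. Then \ref{B2} holds, but no estimator is locally root-$n$ consistent.

(c) If $\mu$ does not have full support, there is a smooth system satisfying \ref{B1} and \ref{B2} for which the law of the data does not depend on $\beta$.
\end{theorem}

For a Lipschitz system and a design of full support, the iteration therefore attains the parametric rate whenever any method does. By (b), the Lipschitz condition cannot be replaced by a H\"older or log-Lipschitz condition.

We next compare with the estimator $\hat\beta^{\rm Gree}$ of \citet{tan}. Let $\mu$ be uniform, and consider
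\begin{equation}\label{ex}
DX_1=\beta-3t^2+\phi(X_2),\qquad DX_2=0,\qquad DX_3=\phi(X_2),
\end{equation}
at $X(0)=0$ and $\beta_0=0$. Here $\hat\beta^{\rm Gree}$ is obtained by minimizing, over $\alpha\in\R^3$ and $\beta\in\R$,
\[
\int_0^1\Big\|\hat X(t)-\alpha-\int_0^tf(\hat X(s),s;\beta)\dd s\Big\|^2w(t)\dd t.
\]
The curve $\hat X$ is the local linear smoother with the Epanechnikov kernel and bandwidth $h$. The weight $w\ge0$ is bounded, has positive integral, and has compact support in $(0,1)$. For our estimator take $\Omega=[-1,1]$ and $v_0\le1$.

\begin{theorem}[Variances and rates of convergence]\label{thm4}
Fix any such $w$, and any deterministic bandwidths with $h\to0$ and $nh/\log n\to\infty$.

(a) Let $\phi(u)=au$. Given the design, $\sqrt n\hat\beta^{\rm Gree}$ is normal with variance at least $a^2$. The asymptotic variance of $\sqrt n\hat\beta$ is less than $24$ for every $a$.

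(b) Let $\phi(u)=|u|^q$ with $1<q<4/3$. For some $c_0>0$,
\[
\liminf_{n\to\infty}P\big\{|\hat\beta^{\rm Gree}|\ge c_0n^{-2q/(4+q)}\big\}\ge1/4 .
\]
Thus $\hat\beta^{\rm Gree}$ is not root-$n$ consistent, whereas $\sqrt n\hat\beta\to_d\mathcal N(0,12)$.
\end{theorem}

These are exactly the bandwidths allowed in the consistency theorem of \citet{tan}. Restricting $(\alpha,\beta)$ to a compact neighborhood of the truth, as they do, leaves $\hat\beta^{\rm Gree}$ unchanged with probability tending to one.

\section{Discussion}\label{dis}

\subsection{Advantages and limitations}

The limit law in Theorem~\ref{thm2} is the one classically associated with a global minimizer of optimally weighted nonlinear least squares. Here it is reached from an arbitrary starting curve, with no derivatives of $f$, and without solving the nonlinear equation at trial parameter values. Under \eqref{sep}, with $\Omega$ a box, all the fits are convex.

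The results are theoretical, and we report no numerical experiments. The constant $B_0$ and the thresholds $\tau_B$ were chosen for simple proofs and may be very conservative. Integrals, the matrix $\hat\Phi$ and the minimizers in \eqref{iter} are treated as exact. Without \eqref{sep}, problem \eqref{iter} may be nonconvex, as may the original Green's matching. Finally, efficiency requires a valid variance floor $v_0$, although asymptotic normality does not.

\subsection{Extensions}

Theorem~\ref{thm1}(a) involves the errors only through their cell averages, so it also applies to fixed designs and dependent errors. Two problems are not addressed here. One is a system with unobserved components that cannot be rewritten in the form \eqref{dyn}. The other is efficient inference when $p$ and $m$ grow with $n$, as in equation discovery with a large library of candidate terms.

\appendix
\section*{Supplementary Materials}

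\section{Proof of Theorem~\ref{thm1}}

The first lemma is a sampled form of the classical interpolation inequality for intermediate derivatives.

\begin{lemma}\label{interp}
There is $c_K\ge1$, depending only on $K$, with the following property. Let $0<\eta\le1$ and $N\ge c_K\eta^{-K-1}$. Let $\nu_1,\ldots,\nu_N$ be probability measures on the respective $N$ equal subintervals of $[0,1]$. If $g:[0,1]\to\R^p$ has a Lipschitz derivative of order $K-1$, then
\[
\|Jg\|_\infty\le\eta\|D^Kg\|_\infty+c_K\eta^{-K}[g],\qquad\text{where } [g]^2=\frac1N\sum_c\Big\|\int g\dd\nu_c\Big\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $t$ and $0<\ell\le1/2$, and take an interval $H\subset[0,1]$ of length $\ell$ with endpoint $t$. On $H$, the Taylor polynomial $g_t$ of degree $K-1$ at $t$ differs from $g$ by at most $\ell^K\|D^Kg\|_\infty$. Apply the equivalence of norms on polynomials to each coordinate and sum the squares. For $k<K$ this gives
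\[
\ell^k\|D^kg(t)\|\le C_1\Big(\frac1\ell\int_H\|g_t\|^2\Big)^{1/2}\le C_1\big(\ell^{-1/2}\|g\|_{L^2}+\ell^K\|D^Kg\|_\infty\big).
\]
Hence $\|Jg\|_\infty\le C_2(\ell\|D^Kg\|_\infty+\ell^{-K}\|g\|_{L^2})$, where $C_2\ge1$ depends only on $K$. On the $c$th subinterval, $g$ is within $\|Dg\|_\infty/N$ of $\int g\dd\nu_c$. Therefore
\[
\|g\|_{L^2}\le[g]+N^{-1}(\|Jg\|_\infty+\|D^Kg\|_\infty).
\]
Taking $\ell=\eta/(4C_2)$ and $c_K=(4C_2)^{K+1}$, we obtain
\[
\|Jg\|_\infty\le\tfrac12\eta\|D^Kg\|_\infty+\tfrac14c_K\eta^{-K}[g]+\tfrac14\|Jg\|_\infty ,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{stab}
Assume \ref{B1} and \ref{B2}, and let $B\ge B_0$. For any probability measures $\nu_c$ on the respective cells, put $[g]^2=B^{-2}\sum_c\|\int g\dd\nu_c\|^2$. Suppose that $E=\|z-Z\|_\infty\le\rho$, that $\beta\in\Omega$, and that $x$ solves $D^Kx=f(z,\cdot\,;\beta)$ on each window. Put $e=x-X$, $\gamma=\|\beta-\beta_0\|$ and $Q=\Lambda B^K[e]$. Then
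\[
\|D^Ke\|_\infty\le L(E+\gamma),\qquad E+\gamma\le\frac{4(LE+Q)}\kappa,\qquad\|Je\|_\infty\le\frac{LE+2Q}{\sqrt B}.
\]
\end{lemma}

\begin{proof}
The first inequality is the Lipschitz condition. Put $\eta=\kappa/(4L)$, so that $c_K\eta^{-K}=\Lambda$ and $B\ge\Lambda^2\ge\Lambda/\eta$. Let $s_b=\sup_{I_b}\|Je\|$, and let $[e]_b$ be the root mean square of $\|\int e\dd\nu_c\|$ over the cells of $I_b$.

Apply Lemma~\ref{interp} with $N=B$ to $g(u)=e(a_b+u/B)$. Since $\|Jg\|_\infty\ge B^{1-K}s_b$ and $\|D^Kg\|_\infty\le B^{-K}L(E+\gamma)$, we get
\[
Bs_b\le\tfrac14\kappa(E+\gamma)+\Lambda B^K[e]_b .
\]
Let $\bar s^2=B^{-1}\sum_bs_b^2$. Minkowski's inequality gives
\begin{equation}\label{rms}
B\bar s\le\tfrac14\kappa(E+\gamma)+Q.
\end{equation}
Next,
\[
f(Z,\cdot\,;\beta)-f(Z,\cdot\,;\beta_0)=D^Ke+\{f(Z,\cdot\,;\beta)-f(z,\cdot\,;\beta)\}.
\]
Integration window by window shows that $\|D^Ke\|_*\le2\sum_bs_b\le2B\bar s$. By \ref{B2} and \eqref{rms},
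\[
\kappa\gamma\le2B\bar s+LE\le\tfrac12\kappa(E+\gamma)+2Q+LE .
\]
Adding $\kappa E\le LE$ and rearranging proves the second inequality. Substituting it in \eqref{rms} gives $B\bar s\le LE+2Q$. The third inequality follows because $\max_bs_b\le\sqrt B\,\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
Let $\nu_c$ be the empirical distribution of the times in cell $c$. Write $E_r=\|z^{(r)}-Z\|_\infty$, and suppose that $E_{r-1}\le\rho$. Let $x^\circ$ be the curve \eqref{fit} with $z=z^{(r-1)}$, $\beta=\beta_0$ and $\alpha_{bk}=D^kX(a_b)$. By Taylor's formula, on $I_b$,
\[
x^\circ(t)-X(t)=\int_{a_b}^tG_K(t,s)\{f(z^{(r-1)}(s),s;\beta_0)-f(Z(s),s;\beta_0)\}\dd s .
\]
Thus $[x^\circ-X]\le B^{-K}LE_{r-1}$. The curve $x^{(r)}$ fits the cell means at least as well as $x^\circ$, so two triangle inequalities give $[x^{(r)}-X]\le[x^\circ-X]+2\xi_B$. Lemma~\ref{stab} therefore applies to $x^{(r)}$ with
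\[
Q\le\Lambda(LE_{r-1}+2B^K\xi_B).
\]
Since $\sqrt B\ge6\Lambda L$, it yields the contraction
\[
E_r\le B^{-1/2}(3\Lambda LE_{r-1}+4\Lambda B^K\xi_B)\le\tfrac12E_{r-1}+B^K\xi_B\le\rho .
\]
By induction all iterates stay in the tube, and $E_r\le2^{-r}\rho+2B^K\xi_B$.

Put $U=2^{-r}\rho+B^K\xi_B$. Then $E_r\le2U$ and $E_{r-1}+B^K\xi_B\le3U$. Lemma~\ref{stab} gives $E_{r-1}+\|\beta^{(r)}-\beta_0\|\le24\Lambda LU/\kappa$. The distance to the truth is thus at most $2U+24(L+1)\Lambda LU/\kappa\le C_0U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Given the design, $\xi_B^2$ has mean at most $\sigma^2/n_B$. The probability that $B^K\xi_B>\rho/2$ for some $B\in\mathcal B$ is therefore $O(n^{-1/2}\log^{2K+1}n)$. By \ref{A2}, $n_{B_*}/n$ has a positive limit, so $\tau_{B_*}=O_P(n^{-1/2})$. With probability tending to one, we have $B_*\in\mathcal B$ and
\[
\delta_B:=\dist\{T_B,(X,\beta_0)\}\le C_0(\rho/n+B^K\xi_B)\qquad\text{for all }B\in\mathcal B,\ B\ge B_* .
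\]
In particular, $\delta_{B_*}=O_P(n^{-1/2})$. The triangle inequality and the bound $(u-\tau)_+\le u^2/\tau$ give
\[
\Gamma(B_*)\le\tau_{B_*}+\delta_{B_*}+\frac{C_0\rho}n+\sum_{B\in\mathcal B}\frac{C_0^2B^{2K}\xi_B^2}{\tau_B}.
\]
The last sum has conditional mean at most $C_0^2\sigma^2n^{-1/2}\sum_BB^{-2}$. Hence $\Gamma(B_*)=O_P(n^{-1/2})$.

For $B\le B'$ in $\mathcal B$, \eqref{lepski} gives $\dist(T_B,T_{B'})\le\Gamma(B)+\tau_{B'}\le\Gamma(B)+\Gamma(B')$. It follows that $\dist(T_{\hat B},T_{B_*})\le2\Gamma(B_*)$, which proves the rate. Finally, $\hat B^{2K+2}n^{-1/2}\le\tau_{\hat B}\le\Gamma(B_*)$, so $\hat B=O_P(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{p2}

\paragraph{Differentiability points.}
Let $\theta_0\in\Theta$ and $\zeta_0=\zeta_{\theta_0}$. On a tube around $\zeta_0$, the field $F$ is Lipschitz in $\zeta$, with some constant $L'$. By Gronwall's inequality, applied forward and backward in time, the solutions with $\theta,\theta'$ near $\theta_0$ exist on $[0,1]$ and satisfy
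\begin{equation}\label{flow}
e^{-L'}\|\theta-\theta'\|\le\|\zeta_\theta(t)-\zeta_{\theta'}(t)\|\le e^{L'}\|\theta-\theta'\|.
\end{equation}
By the differential equation, the quotients $(\zeta_\theta-\zeta_0)/\|\theta-\theta_0\|$ are then uniformly Lipschitz in $t$, as well as uniformly bounded.

By Rademacher's theorem, for almost every $\theta_0$ the maps $\theta\mapsto X_\theta(t)$ with $t$ rational are all differentiable at $\theta_0$. Their derivatives $S(t)$ are Lipschitz in $t$ and extend to $[0,1]$. The remainders
\[
\{X_\theta-X_{\theta_0}-S(\cdot)(\theta-\theta_0)\}/\|\theta-\theta_0\|
\]
are uniformly Lipschitz in $t$ and tend to zero at every rational. They therefore tend to zero uniformly, which proves the first assertion of the theorem.

If $\mu$ has full support, the Arzel\`a--Ascoli theorem shows that a uniformly bounded, uniformly Lipschitz sequence converges uniformly whenever it converges in $L^2(\mu)$. Applying this to the partial difference quotients, and then to the remainders, gives the equivalence stated before the theorem.

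\paragraph{A weak linearization.}
From now on, $\theta_0$ is a differentiability point. The field $F$ need not be differentiable along $\zeta_0$, but the next lemma shows that it becomes so after integration in time. For $a\ge1$, let $\mathcal U_a$ consist of the functions $y:[0,1]\to\R^d$ that are bounded by $a$ and are $a$-Lipschitz on each of $B$ equal windows, for some $B\le a$.

\begin{lemma}\label{weak}
There is a bounded matrix function $A$ such that $S=\Pi\Phi$, where $D\Phi=A\Phi$ and $\Phi(0)=\Id$. Moreover, the remainder
\[
\mathcal R_hy=h^{-1}\{F(\zeta_0+hy,\cdot)-F(\zeta_0,\cdot)\}-Ay
\]
satisfies $\sup_{y\in\mathcal U_a}\|\mathcal R_hy\|_*\to0$ as $h\downarrow0$, for every $a$.
\end{lemma}

\begin{proof}
For $u\in\R^d$, the functions $y_h=(\zeta_{\theta_0+hu}-\zeta_0)/h$ are relatively compact in the uniform norm. Any limit as $h\downarrow0$ has first block $Su$, and its parameter block is that of $u$. Each of the first $K-1$ blocks of $y_h$ is an antiderivative of the next, and this property passes to uniform limits. The limit is thus unique and linear in $u$. Call it $\Phi u$. The matrix $\Phi$ is Lipschitz, $\Phi(0)=\Id$, and $\|\Phi(t)^{-1}\|\le e^{L'}$ by \eqref{flow}. Set $A=(D\Phi)\Phi^{-1}$.

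The operator $\mathcal R_h$ acts pointwise in $t$. On any bounded set of functions it is Lipschitz in the uniform norm, with constant $L'+\|A\|_\infty$, once $h$ is small. Uniformly in $t$,
\[
\int_0^t\mathcal R_hy_h=y_h(t)-u-\int_0^tAy_h\ \longrightarrow\ \Phi(t)u-u-\int_0^tA\Phi u=0 .
\]
Hence $\|\mathcal R_h(\Phi u)\|_*\to0$ for constant $u$. Splitting the integral extends this to step functions $u(\cdot)$. Since $\Phi^{-1}$ is continuous, every $y\in\mathcal U_a$ is a uniform limit of such functions $\Phi u(\cdot)$, so $\|\mathcal R_hy\|_*\to0$. The convergence is uniform over $\mathcal U_a$, because that set is totally bounded in the uniform norm.
\end{proof}

\paragraph{Accuracy of the linear model.}
We use two elementary bounds. Integration by parts on each window gives, for any bounded matrix function $g$,
\begin{equation}\label{parts}
\|gy\|_*\le C(a)\|g\|_*\qquad\text{for }y\in\mathcal U_a .
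\end{equation}
Gronwall's inequality gives
\begin{equation}\label{gron}
Dy=\hat Ay+g,\quad y(0)=0\qquad\Longrightarrow\qquad\|y\|_\infty\le e^{\|\hat A\|_\infty}\|g\|_* .
\end{equation}

Put $y_n=\sqrt n(\tilde\zeta-\zeta_0)$. By Theorem~\ref{thm1}(b),
\begin{equation}\label{tight}
\lim_{a\to\infty}\liminf_{n\to\infty}P(y_n\in\mathcal U_a)=1.
\end{equation}
With probability tending to one, $\hat A$ is defined and $\|\hat A\|_\infty\le\sqrt d\,L'$. The $l$th column of $\hat A-A$ differs from $\mathcal R_{n^{-1/4}}\mathbf e_l$ by $O_P(n^{-1/4})$, uniformly in $t$. Lemma~\ref{weak} thus gives $\|\hat A-A\|_*=o_P(1)$. Since
\[
D(\hat\Phi-\Phi)=\hat A(\hat\Phi-\Phi)+(\hat A-A)\Phi,
\]
the bounds \eqref{parts} and \eqref{gron} imply
\begin{equation}\label{sens}
\|\hat S-S\|_\infty=o_P(1),\qquad\|D(\hat S-S)\|_\infty=O_P(1).
\end{equation}
The error $y=\hat\zeta_{\theta_0}-\zeta_0$ of the linear model satisfies $y(0)=0$ and
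\begin{align*}
Dy&=\hat Ay+F(\tilde\zeta,\cdot)-F(\zeta_0,\cdot)-\hat A(\tilde\zeta-\zeta_0)\\
&=\hat Ay+n^{-1/2}\big\{\mathcal R_{n^{-1/2}}y_n-(\hat A-A)y_n\big\}.
\end{align*}
Lemma~\ref{weak} and \eqref{parts}--\eqref{tight} now yield
\begin{equation}\label{bias}
\|\hat\zeta_{\theta_0}-\zeta_0\|_\infty=o_P(n^{-1/2}).
\end{equation}

\paragraph{Nonsingularity.}
For $\theta$ near $\theta_0$, apply Lemma~\ref{stab} with $B=B_*$, $\nu_c=\mu(\cdot\mid c)$, $x=X_\theta$ and $z=JX_\theta$. Here $\|Je\|_\infty=E$, so the third inequality gives $E\le Q$. By the second inequality and Jensen's inequality,
\[
\|\theta-\theta_0\|\le E+\gamma\le C\|X_\theta-X\|_{L^2(\mu)},
\]
with $C$ independent of $\theta$. Taking $\theta=\theta_0+hu$ and letting $h\downarrow0$ gives $\|u\|\le C\|Su\|_{L^2(\mu)}$. As $W\succeq\Id/\max(v_0,\sigma^2)$, the matrix $M$ is positive definite.

\paragraph{The weights.}
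Let $\hat m_U$ be the bin-average estimate of $\E(U\mid t)$ computed from one half of the sample, set to zero on empty bins. Theorem~4.2 of \citet{gyorfi} states that $\E\int\{\hat m_U-\E(U\mid t)\}^2\dd\mu\to0$ for every design distribution and every square-integrable response $U$, provided the bin lengths tend to zero and the number of bins is $o(n)$.

Conditioning on bin membership shows that $\E\int|\hat m_U|\dd\mu\le\E|U|$. By truncation, $\E\int|\hat m_U-\E(U\mid t)|\dd\mu\to0$ for every integrable $U$. Apply this to the entries of $Y$ and $YY^T$. It follows that $\hat V_j-V(t_j)\to_P0$, and the law of this difference is the same for all $j$ in one half. The map $V\mapsto(V\vee v_0)^{-1}$ is bounded and continuous, and $V(t)$ is bounded. Hence
\begin{equation}\label{wts}
\max_{j\le n}\E\|\hat W_j-W(t_j)\|^2\to0 .
\end{equation}
Together with \eqref{sens} and the law of large numbers, this gives $\hat M\to_PM$.

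\paragraph{The expansion.}
By the normal equations of \eqref{final} and by \eqref{bias},
\[
\hat M\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_j\hat S(t_j)^T\hat W_j\varepsilon_j+o_P(1).
\]
It remains to replace $\hat S$ by $S$, and $\hat W_j$ by $W(t_j)$. We treat the two halves separately; the sums below run over one half.

For a Borel set $H$, let $U_n(H)=n^{-1/2}\sum_j\hat W_j\varepsilon_j1(t_j\in H)$. Given the other half, the summands are independent and centered, so $\E\|U_n(H)\|^2\le\sigma^2v_0^{-2}\mu(H)$. Partition $[0,1]$ into $N$ equal intervals $H_k$ with left endpoints $s_k$. With $g=\hat S-S$,
\[
n^{-1/2}\sum_jg(t_j)^T\hat W_j\varepsilon_j=\sum_kg(s_k)^TU_n(H_k)+\sum_k\int_{H_k}Dg(s)^TU_n(H_k\cap(s,1])\dd s .
\]
For fixed $N$, the first term is $o_P(1)$ by \eqref{sens}. The second is bounded by $\|Dg\|_\infty=O_P(1)$ times a random variable whose mean is at most
\[
\sigma v_0^{-1}N^{-1}\sum_k\mu(H_k)^{1/2}\le\sigma v_0^{-1}N^{-1/2}.
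\]
Letting $n\to\infty$ and then $N\to\infty$ shows that the left side is $o_P(1)$.

By the same conditioning, the boundedness of $S$ and $V$, and \eqref{wts}, the second moment of $n^{-1/2}\sum_jS(t_j)^T\{\hat W_j-W(t_j)\}\varepsilon_j$ tends to zero. This proves (a). Under (b) we have $W=V^{-1}$ and $M=\mathcal I$, and the central limit theorem applies.

For (c), the Gaussian location family is differentiable in quadratic mean, uniformly over covariances $V\succeq v_0\Id$. Composing it with $\theta\mapsto X_\theta$ shows that our model is differentiable in quadratic mean at $\theta_0$, with score $S(t)^TV(t)^{-1}\varepsilon$ and information $\mathcal I$. In such a model, with $\mathcal I$ nonsingular, every regular limit law has $\mathcal N(0,\mathcal I^{-1})$ as a convolution factor. Moreover, an estimator whose influence function is $\mathcal I^{-1}$ times the score is regular. These facts are Theorem~8.8 and Lemma~8.14 of \citet{vdv}. \qed

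\section{Proofs of Theorems~\ref{thm3} and \ref{thm4}}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\|X_n-X\|_\infty=O(n^{-1/2})$. Under $X$, and given the design, the log-likelihood ratio of $X_n$ to $X$ is $\mathcal N(-s_n^2/2,s_n^2)$, where $s_n^2\le n\|X_n-X\|_\infty^2$ is bounded. The laws under $X_n$ are therefore contiguous to those under $X$. Consequently, if $\sqrt n(\check\beta-\beta_0)$ is tight under $X$, it is also tight under $X_n$. In particular, no locally root-$n$ consistent estimator exists if $\sqrt n\|\beta_n-\beta_0\|$ is unbounded along some sequence allowed in the definition.

(a) Assume \ref{B2}. Along any allowed sequence, for large $n$,
\begin{align*}
\kappa\|\beta_n-\beta_0\|&\le\|D^K(X_n-X)\|_*+\|f(Z,\cdot\,;\beta_n)-f(JX_n,\cdot\,;\beta_n)\|_*\\
&\le(2+L)\|JX_n-Z\|_\infty=O(n^{-1/2}).
\end{align*}
By Theorem~\ref{thm1}(b) and contiguity, $\tilde\beta$ is locally root-$n$ consistent.

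If \ref{B2} fails, there are $\beta_k'\in\Omega$ with $\Delta(\beta_k')<\gamma_k/k$, where $\gamma_k=\|\beta_k'-\beta_0\|>0$. Since $\Omega$ is bounded, $\Delta(\beta_k')\to0$. Let $x_k$ solve \eqref{dyn} with parameter $\beta_k'$ and initial value $Z(0)$. While $Jx_k$ remains in the tube,
\[
\|Jx_k(t)-Z(t)\|\le\Delta(\beta_k')+(L+1)\int_0^t\|Jx_k-Z\|\dd s .
\]
For large $k$, Gronwall's inequality shows that $x_k$ exists on $[0,1]$ and that $\|Jx_k-Z\|_\infty\le e^{L+1}\gamma_k/k$. Put $n_k=\lceil k^2/\gamma_k^2\rceil\to\infty$, and pass to a subsequence along which $n_k$ strictly increases. Then $\|Jx_k-Z\|_\infty=O(n_k^{-1/2})$, while $\sqrt{n_k}\gamma_k\ge k$. Use $(x_k,\beta_k')$ at sample size $n_k$, and $(X,\beta_0)$ at all other sample sizes.

(b) Here $\Delta(\beta)=|\beta|$. The constant $X_n=n^{-1/2}$ solves the equation with $\beta_n=\phi(n^{-1/2})$, and $\sqrt n\beta_n\to\infty$.

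(c) Let $\chi\ne0$ be smooth, with compact support in an open interval of $\mu$-measure zero. The equation $D^KX=\beta D^K\chi$ has $\Delta(\beta)=|\beta-\beta_0|\,\|D^{K-1}\chi\|_\infty$. Its solutions are $\beta\chi$ plus a polynomial determined by the initial conditions, and $\chi(t_j)=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The true trajectory is $X=(-t^3,0,0)$. Assumptions~\ref{B1} and \ref{B2} hold, with $\kappa=1$, and $f$ is $C^1$. Let $\bar t=\int tw/\int w$, and define
\[
\ell(t)=\frac{w(t)(t-\bar t)}{\int w(s)(s-\bar t)^2\dd s},\qquad\lambda(s)=\int_s^1\ell(t)\dd t .
\]
Then $\int\ell=0$ and $\int t\ell=1$. Since $\ell$ changes sign only at $\bar t$, the function $\lambda$ is a probability density. Only the first equation in \eqref{ex} contains $\beta$, and solving its least squares problem gives
\begin{equation}\label{gm}
\hat\beta^{\rm Gree}=\int\ell\,(\hat X_1-X_1)-\int\lambda\,\phi(\hat X_2).
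\end{equation}
Given the design, the two integrals are independent and the first is normal. Also $\hat X_2(t)=\sum_j\omega_j(t)\varepsilon_{j2}$, where the local linear weights $\omega_j(t)$ sum to one and vanish for $|t_j-t|>h$.

(a) The second integral is $a$ times a linear combination of $n$ independent standard normal variables whose coefficients sum to one. Its variance is at least $a^2/n$.

With initial value $(\alpha_1,\alpha_2,\alpha_3)$, the solution is
\[
\big(\alpha_1+(\beta+a\alpha_2)t-t^3,\ \alpha_2,\ \alpha_3+a\alpha_2t\big).
\]
In the coordinates $(\alpha_1,\beta+a\alpha_2)$ and $(\alpha_2,\alpha_3)$, the information matrix is block diagonal. The variance bounds for $\beta+a\alpha_2$ and $\alpha_2$ are $12$ and $(1+a^2/12)^{-1}$. By Theorem~\ref{thm2}, the asymptotic variance of $\sqrt n\hat\beta$ is $12+12a^2/(12+a^2)<24$.

(b) Since $\phi'(0)=0$, the information is that of (a) with $a=0$. This gives the limit law of $\hat\beta$.

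As $nh/\log n\to\infty$, the empirical kernel moments converge uniformly on the support of $w$. The standard expansion of the local linear bias \citep{fg} thus gives conditional bias $h^2D^2X_1(t)/10+o_P(h^2)$ for $\hat X_1(t)$, uniformly on that set. The first integral in \eqref{gm} therefore has conditional mean $-3h^2/5+o_P(h^2)$. It is at most $-h^2/2$ with probability at least $1/2-o(1)$.

For each $t$, at most $3nh$ design points lie within $h$ of $t$, except on an event whose probability is $o(1)$ uniformly in $t$. Outside this event, $\sum_j\omega_j(t)^2\ge1/(3nh)$. With $b_n=(nh)^{-1/2}/20$, the bound on the normal density gives
\[
P\{|\hat X_2(t)|\le b_n\}\le1/10+o(1).
\]
By Markov's inequality, the set of such $t$ has $\lambda$-measure at most $1/2$ with probability at least $4/5-o(1)$. Hence, with probability at least $3/10-o(1)$,
\[
-\hat\beta^{\rm Gree}\ge\tfrac12(h^2+b_n^q).
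\]
Finally, $\max\{h^2,(nh)^{-q/2}\}\ge n^{-2q/(4+q)}$ for every $h>0$, and $2q/(4+q)<1/2$ when $q<4/3$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Atchad\'e and Mukherjee(2026)]{am}
Atchad\'e, Y. and Mukherjee, D. (2026). PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks. arXiv:2609.12301.

\bibitem[Bellman and Kalaba(1965)]{bk}
Bellman, R. and Kalaba, R. (1965). \emph{Quasilinearization and Nonlinear Boundary-Value Problems}. Elsevier.

\bibitem[Bhaumik and Ghosal(2015)]{bg}
Bhaumik, P. and Ghosal, S. (2015). Bayesian inference for higher order ordinary differential equation models. arXiv:1505.04242.

\bibitem[Bock(1983)]{bock}
Bock, H. G. (1983). Recent advances in parameter identification techniques for ODE. In \emph{Numerical Treatment of Inverse Problems in Differential and Integral Equations}, 95--121. Birkh\"auser.

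\bibitem[Brunel(2008)]{brunel}
Brunel, N. J.-B. (2008). Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Stat.}, 2:1242--1267.

\bibitem[Chamberlain(1987)]{chamberlain}
Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics}, 34:305--334.

\bibitem[Dattner and Gugushvili(2018)]{dg}
Dattner, I. and Gugushvili, S. (2018). Application of one-step method to parameter estimation in ODE models. \emph{Stat. Neerl.}, 72:126--156.

\bibitem[Dattner and Klaassen(2015)]{dk}
Dattner, I. and Klaassen, C. A. J. (2015). Optimal rate of direct estimators in systems of ordinary differential equations linear in functions of the parameters. \emph{Electron. J. Stat.}, 9:1939--1973.

\bibitem[Fan and Gijbels(1996)]{fg}
Fan, J. and Gijbels, I. (1996). \emph{Local Polynomial Modelling and Its Applications}. Chapman and Hall.

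\bibitem[Goldenshluger and Lepski(2011)]{gl}
Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632.

\bibitem[Gugushvili and Klaassen(2012)]{gk}
Gugushvili, S. and Klaassen, C. A. J. (2012). $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli}, 18:1061--1098.

\bibitem[Gy\"orfi et~al.(2002)]{gyorfi}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem[Kuang and Lin(2023)]{kuang}
Kuang, S. and Lin, X. (2023). Estimation sample complexity of a class of nonlinear continuous-time systems. arXiv:2312.05382.

\bibitem[Kunze and Vrscay(1999)]{kunze}
Kunze, H. E. and Vrscay, E. R. (1999). Solving inverse problems for ordinary differential equations using the Picard contraction mapping. \emph{Inverse Problems}, 15:745--770.

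\bibitem[Poyton et~al.(2006)]{poyton}
Poyton, A. A., Varziri, M. S., McAuley, K. B., McLellan, P. J. and Ramsay, J. O. (2006). Parameter estimation in continuous-time dynamic models using principal differential analysis. \emph{Comput. Chem. Eng.}, 30:698--708.

\bibitem[Qi and Zhao(2010)]{qi}
Qi, X. and Zhao, H. (2010). Asymptotic efficiency and finite-sample properties of the generalized profiling estimation of parameters in ordinary differential equations. \emph{Ann. Statist.}, 38:435--481.

\bibitem[Ramsay et~al.(2007)]{ramsay}
Ramsay, J. O., Hooker, G., Campbell, D. and Cao, J. (2007). Parameter estimation for differential equations: a generalized smoothing approach. \emph{J. R. Stat. Soc. B}, 69:741--796.

\bibitem[Robinson(1987)]{robinson}
Robinson, P. M. (1987). Asymptotically efficient estimation in the presence of heteroskedasticity of unknown form. \emph{Econometrica}, 55:875--891.

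\bibitem[Schick(1986)]{schick}
Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. \emph{Ann. Statist.}, 14:1139--1151.

\bibitem[Talitckii and Peet(2024)]{tp}
Talitckii, A. and Peet, M. M. (2024). Picard iteration for parameter estimation in nonlinear ordinary differential equations using low-quality data. arXiv:2412.20216.

\bibitem[Tan et~al.(2024)]{tan}
Tan, J., Zhang, G., Wang, X., Huang, H. and Yao, F. (2024). Green's matching: an efficient approach to parameter estimation in complex dynamic systems. arXiv:2403.14531.

\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}
\end{document}
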